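\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Se}{\mathbf{S}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
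\newcommand{\He}{\mathbf{H}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\ph}{\boldsymbol{\varphi}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{Existence of Weak Solutions for a Diffuse Interface Model of Power-Law Fluids with Arbitrary Exponent and Different Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Navier--Stokes/Cahn--Hilliard system for two incompressible fluids of power-law type in a bounded domain in two or three dimensions. The free energy density is singular and the fluids may have different densities. We prove that weak solutions in the energy class exist for all data of finite energy and for every exponent $q>1$. In three dimensions this includes the range $1<q\le\frac65$, in which the energy estimate gives no compactness. There the solutions are strongly continuous in time and satisfy the energy inequality up to an arbitrarily small prescribed error. They are obtained from a fixed point argument which couples a damped system to a convex integration scheme.
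\end{abstract}

\noindent{\bf Key words:} Two-phase flow, diffuse interface model, shear thinning fluids, unmatched densities, Cahn--Hilliard equation, convex integration

\noindent{\bf AMS-Classification:} Primary: 35Q35; Secondary: 35D30, 76A05, 76D03, 76T99

\section{Introduction}

We consider two incompressible, partly miscible fluids whose viscosities depend on the shear rate. In the diffuse interface model of Abels, Garcke, and Gr\"un~\cite{AGG} their motion is governed by
\begin{align}
\partial_t(\rho\ve)+\Div\big(\ve\otimes(\rho\ve+\J)\big)-\Div\Se(c,\D\ve)+\nabla p&=-\Div(\nabla c\otimes\nabla c),\label{eq:1}\\
\Div\ve&=0,\label{eq:2}\\
\partial_tc+\ve\cdot\nabla c&=m\Delta\mu,\label{eq:3}\\
\mu&=\phi(c)-\Delta c\label{eq:4}
\end{align}
in $Q_T=\Omega\times(0,T)$. The unknowns are the velocity $\ve$, the pressure $p$, the order parameter $c$, and the chemical potential $\mu$. We write $\D\ve$ for the symmetric gradient, $\Se$ for the viscous stress, $m>0$ for the mobility, and $\phi=\Phi'$ for the derivative of the free energy density. The interface parameter is normalized to one. The density $\rho=\rho(c)$ is an affine function of $c$, and $\J=-m\rho'\nabla\mu$ is the diffusive mass flux. The boundary and initial conditions are
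\begin{equation}\label{eq:5}
\ve=0,\quad \mathbf n\cdot\nabla c=\mathbf n\cdot\nabla\mu=0\quad\text{on }\partial\Omega\times(0,T),\qquad(\ve,c)|_{t=0}=(\ve_0,c_0).
\end{equation}
Equation \eqref{eq:3} implies
\begin{equation}\label{eq:mass}
\partial_t\rho+\Div(\rho\ve+\J)=0,
\end{equation}
and the right-hand side of \eqref{eq:1} equals $-c\nabla\mu$ up to a gradient.

For Newtonian fluids and singular $\Phi$, weak solutions were constructed by Abels~\cite{Abels} for constant $\rho$ and by Abels, Depner, and Garcke~\cite{ADG} in general. Now let $\Se$ be of power-law type with exponent $q$, and let $d$ be the dimension. For constant $\rho$, Kim, Consiglieri, and Rodrigues~\cite{KCR} treated $q\ge\frac{3d+2}{d+2}$. Abels, Diening, and Terasawa~\cite{ADT} reached $q>\frac{2d}{d+2}$ by means of the solenoidal Lipschitz truncation of~\cite{BDS}. Abels and Breit~\cite{AB} allowed different densities for $q>\frac{2d+2}{d+2}$ and smooth $\Phi$.

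The bound $q>\frac{2d}{d+2}$ is also the one found for a single fluid in~\cite{DRW}. It says that $W^1_q$ embeds compactly into $L^2$. Below it, Abbatiello and Feireisl~\cite{AF} obtained generalized solutions with a defect measure for one homogeneous fluid. Burczak, Modena, and Sz\'ekelyhidi~\cite{BMS} used convex integration to construct distributional solutions on the torus for every initial velocity. For $d=3$ these have gradients in $L^r$, $r<\frac65$, and obey no energy inequality. For the Euler equations on the torus, solutions with energy inequality for all data were recently found by Demmel and Wiedemann~\cite{DW}.

The purpose of this article is to remove from the theorem of~\cite{ADT} both the lower bound on $q$ and the restriction to equal densities. We work under the following hypotheses.

\begin{assumption}\label{ass}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain of class $C^3$. Let $\Phi\in C([a,b])\cap C^2((a,b))$ satisfy $\phi(s)\to-\infty$ as $s\to a$, $\phi(s)\to\infty$ as $s\to b$, and $\phi'\ge-\alpha$ for some $\alpha\ge0$. Let $m>0$, and let $\rho$ be affine with $\rho_-:=\min_{[a,b]}\rho>0$. Let $\Se\colon[a,b]\times\R^{d\times d}_{sym}\to\R^{d\times d}_{sym}$ be continuous and monotone in its second argument, with
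\[
|\Se(c,\M)|\le C(1+|\M|^{q-1}),\qquad\Se(c,\M):\M\ge\kappa|\M|^q-C
\]
for some $C,\kappa>0$ and some $q\in(1,\infty)$.
\end{assumption}

In contrast to~\cite{ADT}, neither strict monotonicity nor Lipschitz dependence on $c$ is required. We set
\begin{gather*}
E_{mix}(c)=\int_\Omega\Big(\frac{|\nabla c|^2}2+\Phi(c)\Big)dx,\qquad E(t)=\int_\Omega\frac{\rho|\ve|^2}2(t)\,dx+E_{mix}(c(t)),\\
\mathcal D(t)=\int_0^t\!\!\int_\Omega\big(\Se(c,\D\ve):\D\ve+m|\nabla\mu|^2\big)\,dx\,ds.
\end{gather*}
A \emph{weak solution} of \eqref{eq:1}--\eqref{eq:5} is a triple
\begin{gather*}
\ve\in C_w([0,T];L^2_\sigma(\Omega))\cap L^q(0,T;W^1_{q,0}(\Omega)^d),\\
c\in C([0,T];H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),\qquad\mu\in L^2(0,T;H^1(\Omega))
\end{gather*}
with $\phi(c)\in L^2(Q_T)$ and the following properties. It takes the initial values, \eqref{eq:4} and $\mathbf n\cdot\nabla c=0$ hold almost everywhere, and \eqref{eq:3} holds weakly with test functions in $H^1(\Omega)$. Finally,
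\begin{multline}\label{eq:weak}
\int_{Q_T}\Big(-\rho\ve\cdot\partial_t\ph+\big(\Se(c,\D\ve)-\ve\otimes(\rho\ve+\J)-\nabla c\otimes\nabla c\big):\nabla\ph\Big)\,d(x,t)\\
=\int_\Omega\rho(c_0)\ve_0\cdot\ph(0)\,dx
\end{multline}
for all solenoidal $\ph\in C_0^\infty(\Omega\times[0,T))^d$. For constant $\rho$, such a triple is a weak solution in the sense of~\cite{ADT}.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold and let $0<T<\infty$. Let $\ve_0\in L^2_\sigma(\Omega)$, and let $c_0\in H^1(\Omega)$ have values in $[a,b]$ and mean value in $(a,b)$. Then \eqref{eq:1}--\eqref{eq:5} has a weak solution. More precisely:
\begin{enumerate}
\item[(i)] If $q>\frac{2d}{d+2}$, there is a weak solution with $E(t)+\mathcal D(t)\le E(0)$ for all $t\in[0,T]$.
\item[(ii)] If $d=3$ and $1<q\le\frac65$, then for every nondecreasing $\omega\colon(0,T]\to(0,\infty)$ there is a weak solution with $\ve\in C([0,T];L^2_\sigma(\Omega))$ and
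\begin{equation}\label{eq:excess}
E(t)+\mathcal D(t)\le E(0)+\omega(t)\qquad\text{for all }t\in(0,T].
\end{equation}
\end{enumerate}
\end{thm}

The condition on the mean value is necessary, since mass is conserved and $\phi(c)\in L^2(Q_T)$. For a strictly dissipative stress, the error in \eqref{eq:excess} can be traded for an arbitrarily small fraction of the dissipation.

\begin{cor}\label{cor}
In case (ii) assume that $\Se(c,\M):\M>0$ for $\M\ne0$. Then for every $\vartheta\in(0,1)$ there is a weak solution with $E(t)+\vartheta\mathcal D(t)\le E(0)$ for all $t\in[0,T]$.
\end{cor}

We do not prove the exact energy inequality in case (ii). The choices $\omega=0$ and $\vartheta=1$ remain open.

The main part of the theorem is (ii). We write $\ve=\y+\w$. The field $\y$ solves the momentum equation with the full viscous stress and a small artificial damping. The damping confines $\y$ to a compact subset of $C([0,T];L^2)$. The field $\w$ solves an inviscid equation whose force cancels the damping. It is built by convex integration, continuously in the remaining unknowns, and Schauder's theorem closes the construction.

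The building blocks of $\w$ are Hill's spherical vortices~\cite{Hill}, whose scaling leaves the norms of both $L^2$ and $\dot W^1_{6/5}$ invariant. The idea of producing a stress by time averages of one travelling vortex is due to Bru\`e, Colombo, and Kumar~\cite{BCK}. Nguyen and Wang~\cite{NW} carried it out with Hill's vortex for the Navier--Stokes equations. For different densities the flux $\J$ causes a further difficulty: the energy bounds it only in $L^2(Q_T)$, which is too weak for its interaction with a vortex. We show that $\J$ is bounded in $L^2(\Omega)$ at positive times, and we place the vortices only where $a<c<b$, since $\J$ is more regular there.

Section~\ref{sec:prelim} contains preliminary results. In Section~\ref{sec:approx} we solve the damped system, and in Section~\ref{sec:compact} we show that its solutions lie in a compact set. Section~\ref{sec:convex} is devoted to the construction of $\w$. The proofs are completed in Section~\ref{sec:weak}.

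\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and use the convention $(\Div(\ue\otimes\z))_i=\partial_j(u_iz_j)$. Let $\V$ be the space of solenoidal fields in $C_0^\infty(\Omega)^d$. Its closure $V_p$ in $W^1_p(\Omega)^d$ consists of the solenoidal fields with zero trace. The Helmholtz projection is denoted by $P$. Momentum equations are always tested with solenoidal fields. By \emph{the data} we mean $T,\ve_0,c_0$ and the objects in Assumption~\ref{ass}. After a translation of $c$ we may assume that $\int_\Omega c_0\,dx=0$ and $a<0<b$.

Let $H$ be the dual of the space of $H^1$-functions with mean value zero, and let $\Delta_N$ be the weak Neumann Laplacian. The functional $E_0(c)=E_{mix}(c)+\frac\alpha2\|c\|_2^2$ is convex and lower semicontinuous on $H$. By \cite{AW} and \cite[Section~3]{Abels}, its subdifferential is single-valued, $\partial E_0(c)=-\Delta_N(\phi(c)+\alpha c-\Delta c)$, and on its domain
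\begin{equation}\label{eq:ell}
\|c\|_{W^2_6}+\|\phi(c)\|_6+\|\phi(c)-\Delta c\|_{H^1}\le C\big(1+\|\partial E_0(c)\|_H\big).
\end{equation}

\begin{thm}\label{thm:CH}
For $\ve\in L^\infty(0,T;L^2_\sigma)$, problem \eqref{eq:3}--\eqref{eq:4} with the conditions \eqref{eq:5} on $c$ and $\mu$ has a unique weak solution $(c,\mu)=:\CH(\ve)$. The norms of
\[
c\in C([0,T];H^1)\cap L^2(0,T;W^2_6)\cap H^1(0,T;H),\quad\phi(c)\in L^2(Q_T),\quad\mu\in L^2(0,T;H^1)
\]
are bounded in terms of the data and $\|\ve\|_{L^2(Q_T)}$, and
\begin{equation}\label{eq:CHen}
E_{mix}(c(t))+m\int_0^t\|\nabla\mu\|_2^2\,ds=E_{mix}(c_0)+\int_0^t\!\!\int_\Omega c\nabla\mu\cdot\ve\,dx\,ds.
\end{equation}
If $\ve_j\wto^*\ve$ in $L^\infty(0,T;L^2_\sigma)$, then $c_j\to c$ in $L^2(0,T;C^1(\overline\Omega))\cap C([0,T];L^2)$ and $\mu_j\wto\mu$ in $L^2(0,T;H^1)$. If in addition $\ve_j\to\ve$ in $L^2(Q_T)$, then $\nabla\mu_j\to\nabla\mu$ in $L^2(Q_T)$.
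\end{thm}

\begin{proof}
If also $\ve\in L^2(0,T;V_2)$, existence and the bounds are contained in \cite[Theorem~6]{Abels}; see also \cite[Theorem~2.1]{ADT}. By the Aubin--Lions lemma, bounded sequences of solutions are relatively compact in the stated topologies. Their limits are solutions, because $\phi(c_j)$ is bounded in $L^2(Q_T)$ and converges almost everywhere along a subsequence. This gives existence in general. Identity \eqref{eq:CHen} and continuity in $H^1$ follow from the chain rule \cite[Lemme~3.3]{Brezis} for $E_0$.

The difference $e$ of two solutions satisfies
\[
\frac12\frac d{dt}\|e\|_H^2+m\|\nabla e\|_2^2\le m\alpha\|e\|_2^2+\|\ve\|_2\|e\|_6\|\nabla\Delta_N^{-1}e\|_3\le\frac m2\|\nabla e\|_2^2+C\|e\|_H^2 ,
\]
where we used $\|\nabla\Delta_N^{-1}e\|_3\le C\|e\|_H^{3/4}\|\nabla e\|_2^{1/4}$. Hence the solution is unique, and the first convergence statement follows. If $\ve_j\to\ve$ strongly, then \eqref{eq:CHen} and the lower semicontinuity of $E_{mix}$ give $\limsup\|\nabla\mu_j\|_{L^2(Q_T)}\le\|\nabla\mu\|_{L^2(Q_T)}$.
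\end{proof}

\begin{lem}\label{lem:AL}
Let $\rho_-\le\rho_j\le C$ and $\rho_j\to\rho$ in $C([0,T];L^2)$. Let $\y_j\in C_w([0,T];L^2_\sigma)$ be uniformly bounded. Assume that the functions $t\mapsto\int_\Omega\rho_j\y_j\cdot\ph\,dx$ are equicontinuous for each $\ph$ in a dense subset of $L^2_\sigma$. Assume also that $(\y_j)$ is bounded in $L^1(\tau,T;X)$ for all $\tau>0$, where $X$ embeds compactly into $L^2$. Then there is $\y\in C_w([0,T];L^2_\sigma)$ such that, for a subsequence, $\y_j\to\y$ in $L^2(Q_T)$ and $\y_j(t_j)\wto\y(t)$ whenever $t_j\to t$.
\end{lem}

\begin{proof}
A subsequence of $P(\rho_j\y_j)$ converges in $C_w([0,T];L^2_\sigma)$. Since $\y\mapsto P(\rho(t)\y)$ is an isomorphism of $L^2_\sigma$, this gives the weak convergence, and hence convergence in $C([0,T];H^{-1})$. By Ehrling's lemma $(\y_j)$ converges in $L^1(\tau,T;L^2)$. The uniform bound gives the claim.
\end{proof}

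The next lemma replaces the Lipschitz truncation. We need it for errors that are small only in $L^1$, as in the stationary div--curl lemma of~\cite{CDM}. The use of the Calder\'on--Zygmund decomposition is modelled on Bourgain~\cite{Bourgain}.

\begin{lem}\label{lem:divcurl}
Let $s>1$. Assume that $\ue_j\to0$, $\Div\ue_j\to0$, $\B_j:=\nabla\ue_j\wto0$, and $\A_j\wto0$ in $L^s(Q_T)$, that $\G_j\to0$ in $L^1(Q_T)$, and that
\[
\partial_t\ue_j=\Div(\A_j+\G_j)
\]
holds for solenoidal test functions in $C_0^\infty(Q_T)^d$. Let $(\A_j,\B_j)$ generate a Young measure $\pi$ with $\int(|\A|^{q'}+|\B|^q)\,d\pi<\infty$ almost everywhere. Then $\int\A:\B\,d\pi\le0$ almost everywhere.
\end{lem}

\begin{proof}
Fix $\zeta\in C_0^\infty(Q_T)$ with $0\le\zeta\le1$ and $R\in\N$, and put $\nu=R^{q-2}$. We may assume $s<\frac{d+2}{d+1}$. After mollifying on a scale that tends to zero fast enough, all functions are smooth near $\supp\zeta$.

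For a matrix field $\He\in L^2(\R^{d+1})$ let $\z$ be the forward solution of $\partial_t\z-\nu\Delta\z=P\Div\He$, and set $\mathcal T\He=\He+2\nu\nabla\z$. The symbol of $\mathcal T$ is a normal matrix with eigenvalues $1$ and $(i\tau-\nu|\xi|^2)/(i\tau+\nu|\xi|^2)$. Thus $\mathcal T$ is an isometry of $L^2$. For $\nu=1$ the kernel $k$ of $\mathcal T-I$ vanishes for $t<0$. For $t>0$ it satisfies the Oseen estimates
\[
|\partial_t^l\nabla^nk(x,t)|\le C(|x|+\sqrt t)^{-d-2-n-2l},
\]
see \cite[Chapter~11]{LR}. These imply H\"ormander's condition for parabolic cubes. Other values of $\nu$ reduce to $\nu=1$ by a scaling of time.

Let $\He_j=\A_j+\G_j-\nu\B_j$, and let $\z_j$ belong to $\zeta\He_j$. We have $(\partial_t-\nu\Delta)\curl\ue_j=\curl\Div\He_j$. Therefore $\zeta\curl\ue_j-\curl\z_j$ solves a heat equation with a right-hand side $\Div F_j+F_j'$, where $F_j,F_j'\wto0$ in $L^1$ are supported in $\supp\zeta$. The heat kernel and its gradient lie in $L^s(\R^d\times(0,T))$, so the solution tends to zero in this space. Hence both the curl and the divergence of $\zeta\ue_j-\z_j$ tend to zero in $L^s$, and so does its gradient. Consequently
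\[
\mathcal T(\zeta\He_j)=\zeta(\A_j+\nu\B_j)+o(1)\qquad\text{in }L^1(\supp\zeta).
\]

Let $\A_j^R$ and $\B_j^R$ be the radial truncations at the heights $R^{q-1}=\nu R$ and $R$. Put $f_0=\zeta(\A_j^R-\nu\B_j^R)$ and $g_0=\zeta(\A_j^R+\nu\B_j^R)$. Then $|f_0|,|g_0|\le2\nu R$, and $\zeta\He_j=f_0+f_1$, $\mathcal T(\zeta\He_j)=g_0+g_1$ with
\[
\|f_1\|_{L^1},\ \|g_1\|_{L^1(\supp\zeta)}\le\eta_j:=\int\zeta\big((|\A_j|-\nu R)_++\nu(|\B_j|-R)_+\big)+o(1).
\]
Take a Calder\'on--Zygmund decomposition $f_1=f_g+f_b$ at height $\nu R$. Then $|f_g|\le C\nu R$ and $\|f_g\|_{L^1}\le\eta_j$. Outside a set $O$ with $|O|\le C\eta_j/(\nu R)$, the $L^1$-norm of $\mathcal Tf_b$ is at most $C\eta_j$. Thus
\[
\|f_0\|_{L^2}^2+C\nu R\eta_j\ge\|\mathcal T(f_0+f_g)\|_{L^2}^2\ge\int_{\supp\zeta\setminus O}|g_0+g_1-\mathcal Tf_b|^2\ge\|g_0\|_{L^2}^2-C\nu R\eta_j .
\]
This means $\int\zeta^2\A_j^R:\B_j^R\le CR\eta_j$, with $C$ depending only on $d$. We let $j\to\infty$ and let $\zeta$ approximate characteristic functions. It follows that almost everywhere
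\[
\int\A^R:\B^R\,d\pi\le C\int_{\{|\A|>R^{q-1}\}}|\A|^{q'}d\pi+C\int_{\{|\B|>R\}}|\B|^q\,d\pi .
\]
Now let $R\to\infty$.
\end{proof}

Finally, for $d=3$ we introduce the space in which forces are measured. Let
\[
Z=\{\ph\in V_2:\D\ph\in L^\infty\},\qquad\|\ph\|_Z=\|\D\ph\|_\infty,
\]
and let $Y$ be the closure of $L^2_\sigma$ in $Z^*$. We shall use the following facts.
\begin{enumerate}
\item[(Y1)] $\|\nabla\ph\|_p\le Cp\|\ph\|_Z$ for $2\le p<\infty$. Indeed, $\nabla\ph$ is a second order Riesz transform of $\D\ph$, after extension by zero. In particular $Z\subset V_p$, and the embedding $Z\subset C^{1/4}(\overline\Omega)$ is compact.
\item[(Y2)] By approximation, $Y$ contains $L^1(\Omega)^3$, the measures with compact support in $\Omega$, and $\Div\Rb$ for symmetric $\Rb\in L^1$. Moreover, $\|\Div\Rb\|_Y\le\|\Rb\|_1$. The set $\rho\V$ is dense in $Y$ for every bounded $\rho\ge\rho_-$, because $P(\rho\V)$ is dense in $L^2_\sigma$.
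\item[(Y3)] Let $|f|_*=\sup\{\langle f,\ph\rangle:\ph\in Z,\ \|\ph\|_{C^{1/4}}\le1\}$. By (Y1) and the Arzel\`a--Ascoli theorem, the sets $\{f\in Y:|f|_*\le C\}$ are compact. Since $\V$ is dense in $V_6\subset C^{1/4}(\overline\Omega)$, convergence against every $\ph\in\V$ implies norm convergence on these sets.
\item[(Y4)] $Y^*=Z$. A functional of norm one on $Y$ is represented on $L^2_\sigma$ by some $\ph\in L^2_\sigma$. By separation, $\ph$ lies in the unit ball of $Z$, which is convex and closed in $L^2_\sigma$.
\end{enumerate}

\section{Approximate System}\label{sec:approx}

We first describe the system in case (ii). Choose symmetric $\Rb_i\in C_0^\infty(\Omega)^{3\times3}$, $i\in\N$, which are dense in the unit ball of the symmetric $L^1$-fields, with $\Rb_1=0$. For $\y\in L^2_\sigma$ let
\[
l_i(\y)=-\int_\Omega\y\cdot\Div\Rb_i\,dx,\qquad N_j(\y)=\max_{i\le j}l_i(\y).
\]
Then $0\le N_j(\y)\uparrow\|\D\y\|_\infty$. Let $\Rb^j(\y)$ be the convex combination of $\Rb_1,\dots,\Rb_j$ with weights proportional to $(l_i(\y)-N_j(\y)+1)_+$. It depends continuously on $\y\in L^2_\sigma$, and
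\begin{equation}\label{eq:feedback}
\|\Rb^j(\y)\|_1\le1,\qquad-\int_\Omega\y\cdot\Div\Rb^j(\y)\,dx\ge N_j(\y)-1 .
\end{equation}
Let $\delta\colon[0,T]\to[0,1]$ be continuous and strictly increasing with $\delta(0)=0$. Given a sequence $(j_k)_{k\ge1}$ in $\N$, we define the damping
\begin{equation}\label{eq:F}
\F(t,\y)=\delta(t)\Big(|\y|\y-\sum_{k\ge1}2^{-k}\Div\Rb^{j_k}(\y)\Big).
\end{equation}
It is continuous from $[0,T]\times L^2_\sigma$ to $Y$, and $\|\F(t,\y)\|_Y\le C\delta(t)(1+\|\y\|_2^2)$. The set
\[
\W=\big\{\w:\ \w(t)\in V_{6/5}\text{ and }\|\nabla\w(t)\|_{6/5}\le1\text{ for all }t,\quad\|\w\|_{C^{1/4}([0,T];L^{6/5})}\le1\big\}
\]
is compact and convex in $C([0,T];L^{6/5})$, and it is bounded in $L^\infty(0,T;L^2)$. We call a map $W\colon L^2(0,T;L^2_\sigma)\times\W\to C([0,T];V_{6/5})$ \emph{admissible} if it is continuous and takes its values in a compact convex set $\W_0\subset C([0,T];V_{6/5})$ with $\W_0\subset\W$. For such a map we consider
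\begin{gather}
\partial_t(\rho\y)+\Div\big(\y\otimes(\rho\y+\J)-\Se(c,\D\ve)\big)+\tfrac12(\w\cdot\nabla\rho)\y+\F(t,\y)=-c\nabla\mu,\label{eq:y}\\
\ve=\y+\w,\qquad\w=W(\y,\w),\qquad(c,\mu)=\CH(\ve),\qquad\y(0)=\ve_0 .\label{eq:coupling}
\end{gather}
In case (i) we put $\delta=0$, $W=0$, and $\W_0=\{0\}$. Then \eqref{eq:y}--\eqref{eq:coupling} is the original system. In both cases we write $K(t)=\frac12\int_\Omega\rho|\y|^2(t)\,dx$.

\begin{thm}\label{thm:approx}
System \eqref{eq:y}--\eqref{eq:coupling} has a weak solution with $\y\in C_w([0,T];L^2_\sigma)\cap L^q(0,T;V_q)$ and $\w\in\W_0$. There is a constant $C_0$, depending only on the data, such that
\begin{gather}
\sup_t\|\y(t)\|_2^2+\int_0^T\big(\|\nabla\y\|_q^q+\delta\|\y\|_3^3\big)dt\le C_0,\qquad\int_0^T\delta N_{j_k}(\y)\,dt\le2^kC_0\quad(k\in\N),\label{eq:bounds}\\
K(t)\le K(s)+C_0(t-s)^{1/2}\quad\text{for $s=0$ and a.e.\ $s$, and all }t\ge s,\label{eq:mono}\\
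K(t)+E_{mix}(c(t))+\mathcal D(t)\le E(0)+C_0\Big(\delta(t)+\sup_{s\le t}\|\nabla\w(s)\|_{6/5}\Big)\quad\text{for all }t.\label{eq:en}
\end{gather}
In case (ii), equation \eqref{eq:y} may be tested with every $\ph\in Z$ on compact subintervals of $(0,T]$.
\end{thm}

\begin{proof}
Let $p=\max\{q,4\}$ and $\eps>0$. We first solve \eqref{eq:y} with $\Se(c,\D\ve)$ replaced by
\[
\A(\y,\w)=\Se(c,\D\y+\D\w)+\eps|\D\y|^{p-2}\D\y
\]
and with $\F$ replaced by $\F_\eps$, in which the sum in \eqref{eq:F} is restricted to $k\le1/\eps$.

\emph{Step 1: Galerkin approximation.} Let $X_n\subset\V$ be increasing finite-dimensional spaces whose union is dense in $V_p$, and let $X_n\ni\ve_{0,n}\to\ve_0$ in $L^2$. For $(\ue,\w)\in C([0,T];X_n)\times\W_0$ let $(c,\mu)=\CH(\ue+\w)$. Let $\y\in H^1(0,T;X_n)$ solve the linear system
\begin{multline*}
\frac d{dt}\int_\Omega\rho\y\cdot\ph-\int_\Omega\y\otimes(\rho\ue+\J):\nabla\ph+\frac12\int_\Omega(\w\cdot\nabla\rho)\y\cdot\ph\\
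=-\int_\Omega\A(\ue,\w):\D\ph-\int_\Omega\big(\F_\eps(t,\ue)+c\nabla\mu\big)\cdot\ph\qquad(\ph\in X_n)
\end{multline*}
with $\y(0)=\ve_{0,n}$. By Theorem~\ref{thm:CH}, the map $(\ue,\w)\mapsto\y\in C([0,T];X_n)$ is continuous and compact. For $R>0$ put $\theta=\min\{1,R/\sup_t\|\y(t)\|_2\}$. By Schauder's theorem, the map $(\ue,\w)\mapsto(\theta\y,W(\ue,\w))$ has a fixed point.

At a fixed point we test with $\y$. By \eqref{eq:mass} the left-hand side becomes $K'$. Multiplying by $\theta^2$ we obtain
\begin{equation}\label{eq:gal}
\frac d{dt}\int_\Omega\frac{\rho|\ue|^2}2+\theta\int_\Omega\Big(\A(\ue,\w):\D\ue+\big(\F_\eps(t,\ue)+c\nabla\mu\big)\cdot\ue\Big)=0 .
\end{equation}
Young's inequality gives
\begin{equation}\label{eq:coerc}
\Se(c,\D\ue+\D\w):\D\ue\ge\tfrac\kappa2|\D\ue+\D\w|^q-C(1+|\D\w|^q).
\end{equation}
We add $\theta$ times \eqref{eq:CHen} to the time integral of \eqref{eq:gal}. The remaining coupling term $\int c\nabla\mu\cdot\w$ is at most $\frac m2\|\nabla\mu\|_2^2+C$. With \eqref{eq:feedback} and \eqref{eq:coerc} we get a bound for $\sup_t\|\ue(t)\|_2$ which does not depend on $\theta$ or $R$. Hence $\theta=1$ for large $R$.

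For the resulting solution $(\y_n,\w_n)$, the same estimate and Korn's inequality give \eqref{eq:bounds} for $k\le1/\eps$. They also bound $\nabla\mu_n$ in $L^2(Q_T)$ and $\eps|\D\y_n|^p$ in $L^1(Q_T)$. All these bounds depend only on the data.

\emph{Step 2: $n\to\infty$.} By Lemma~\ref{lem:AL} with $X=V_p$, a subsequence satisfies $\y_n\to\y$ in $L^2(Q_T)$. By interpolation the convergence also holds in $L^3(Q_T)$. Moreover, $\w_n\to\w=W(\y,\w)$ in $C([0,T];V_{6/5})$, and $\J_n\to\J$ in $L^2(Q_T)$ by Theorem~\ref{thm:CH}. The limit solves the equation with the weak limit $\overline\A$ of $\A_n=\A(\y_n,\w_n)$.

Since $\y\in L^4(0,T;V_4)$, we have $\partial_t(\rho\y)\in L^{p'}(0,T;V_p')$ and $|\y|^2\in L^2(0,T;H^1)$. We apply the identity
\[
(\rho_1\y_1-\rho_0\y_0)\cdot(\y_1+\y_0)=\rho_1|\y_1|^2-\rho_0|\y_0|^2+(\rho_1-\rho_0)\y_0\cdot\y_1
\]
to difference quotients in time. This gives $\langle\partial_t(\rho\y),\y\rangle=K'+\frac12\langle\partial_t\rho,|\y|^2\rangle$ in the sense of distributions on $(0,T)$. So the limit satisfies \eqref{eq:gal} with $\theta=1$ and $\overline\A$ in place of $\A$. Comparing the two identities, we find
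\[
\int_{Q_T}\psi\,\A_n:\D\y_n\to\int_{Q_T}\psi\,\overline\A:\D\y\qquad\text{for all }\psi\in C_0^\infty(0,T).
\]
Minty's argument yields $\overline\A=\A(\y,\w)$. By \eqref{eq:coerc} and lower semicontinuity,
\begin{equation}\label{eq:eneps}
K(t)+\int_s^t\!\!\int_\Omega\Big(\A(\y,\w):\D\y+\big(\F_\eps+c\nabla\mu\big)\cdot\y\Big)\le K(s)
\end{equation}
for $s=0$ and almost every $s$, and all $t\ge s$. This implies \eqref{eq:mono}. Adding \eqref{eq:CHen} to \eqref{eq:eneps} with $s=0$, we obtain \eqref{eq:en}, because
\[
\int_0^t\!\!\int_\Omega\big(\Se(c,\D\ve):\D\w+c\nabla\mu\cdot\w\big)\le C\sup_{s\le t}\|\nabla\w(s)\|_{6/5}.
\]

\emph{Step 3: $\eps\to0$.} We apply Lemma~\ref{lem:AL} with $X=V_q$ in case (i) and with $X=V_q\cap L^3$ in case (ii). As before, along a subsequence, $\y_\eps\to\y$ and $\J_\eps\to\J$ in $L^2(Q_T)$, and $\w_\eps\to\w=W(\y,\w)$ in $C([0,T];V_{6/5})$. Furthermore, $\nabla\rho_\eps\to\nabla\rho$ in $L^2(0,T;L^\infty)\cap L^4(Q_T)$ and $\Se(c_\eps,\D\ve_\eps)\wto\overline\Se$ in $L^{q'}(Q_T)$.

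Apart from the time derivative and $\Div\Se$, every term of the equation either converges in $L^1(Q_T)$ or is the divergence of a field which converges in $L^1(Q_T)$. A term $g$ of the first kind is also of the second kind, since $g=\Div\nabla\Delta^{-1}g$ with the Newtonian potential. Therefore Lemma~\ref{lem:divcurl} applies to
\[
\ue_\eps=\rho_\eps\y_\eps-\rho\y,\qquad\A_\eps=\Se(c_\eps,\D\ve_\eps)-\overline\Se .
\]
Indeed, $\Div\ue_\eps=\y_\eps\cdot\nabla\rho_\eps-\y\cdot\nabla\rho\to0$ in $L^{4/3}(Q_T)$, and $\nabla\ue_\eps=\rho\nabla(\ve_\eps-\ve)+o(1)$ in $L^s(Q_T)$ for some $s>1$.

Let $\pi$ be the Young measure of $\D\ve_\eps$. Since $\rho>0$ and $\Se$ is symmetric, the lemma gives $\int\Se(c,\M):\M\,d\pi\le\overline\Se:\D\ve$ almost everywhere. Hence, for every symmetric matrix $\M'$,
\[
0\le\int\big(\Se(c,\M)-\Se(c,\M')\big):(\M-\M')\,d\pi(\M)\le\big(\overline\Se-\Se(c,\M')\big):(\D\ve-\M').
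\]
By continuity of $\Se$ this forces $\overline\Se=\Se(c,\D\ve)$. The choice $\M'=\D\ve$ shows that $\int\Se(c,\M):\M\,d\pi=\overline\Se:\D\ve$. Thus $\mathcal D(t)\le\liminf\mathcal D_\eps(t)$, and \eqref{eq:bounds}--\eqref{eq:en} pass to the limit.

In case (ii), $\y_\eps\otimes\J_\eps$ is bounded in $L^{6/5}(\Omega\times(\tau,T))$ for all $\tau>0$. By (Y1), test functions in $Z$ therefore remain allowed.
\end{proof}

\section{A Compact Set of Velocities}\label{sec:compact}

In this section and the next we are in case (ii), and $\delta$ is fixed. Let $\mathcal S$ be the set of all pairs $(\y,\w)$ which have the properties listed in Theorem~\ref{thm:approx} for \emph{some} sequence $(j_k)$ and \emph{some} admissible $W$. All constants below are uniform on $\mathcal S$. From \eqref{eq:y}, \eqref{eq:bounds}, and Theorem~\ref{thm:CH} we obtain
\begin{equation}\label{eq:holder}
\Big|\int_\Omega\big((\rho\y)(t)-(\rho\y)(s)\big)\cdot\ph\,dx\Big|\le C|t-s|^{1/2}\|\nabla\ph\|_\infty\qquad\text{for all }\ph\in Z\cap W^1_\infty .
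\end{equation}

\begin{lem}\label{lem:reg}
For every $\tau>0$ there is $C_\tau$ such that for all $(\y,\w)\in\mathcal S$ and all $t\in[\tau,T]$
\begin{equation}\label{eq:reg}
\|c(t)\|_{W^2_6}+\|\phi(c(t))\|_6+\|\mu(t)\|_{H^1}\le C_\tau,\qquad\text{where }\mu(t):=\phi(c(t))-\Delta c(t).
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_tc+m\,\partial E_0(c)=f$, where $f=-\ve\cdot\nabla c-m\alpha\Delta_Nc$ is uniformly bounded in $H$. We use the following facts from \cite[Th\'eor\`emes~3.1 and~3.2]{Brezis}. The semigroup $S(t)$ generated by a single-valued subdifferential $\mathcal A$ is contractive, $\|\mathcal AS(t)x\|$ is nonincreasing in $t$, and
\begin{equation}\label{eq:brezis}
\|\mathcal AS(t)x\|\le\|\mathcal Az\|+t^{-1}\|x-z\|\qquad\text{for all $z$ in the domain of }\mathcal A .
\end{equation}

\emph{Step 1.} Suppose that $\|f(s)-f(t)\|_H\le L|t-s|^\gamma$ on $[\tau/2,T]$ for some $\gamma\in[0,1]$. Fix $t\ge\tau$. Put $h_k=2^{-k-1}\tau$ and $\mathcal A=m\,\partial E_0-f(t)$. Let $c_k$ solve $\partial_sc_k+\mathcal Ac_k=0$ on $[t-h_k,t]$ with $c_k(t-h_k)=c(t-h_k)$. By monotonicity, $\|c_k-c\|_H\le Lh_k^{1+\gamma}$ on this interval.

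Let $z_k=c_k(t-h_{k+1})$ and $s_k=\|\mathcal Az_k\|_H$. Estimate \eqref{eq:brezis} with $z=0$ bounds $s_0$. With $z=z_k$ it bounds $s_{k+1}$. We obtain
\begin{equation}\label{eq:dyadic}
s_0\le C,\qquad s_{k+1}\le s_k+4Lh_k^\gamma,\qquad\|z_k-c(t)\|_H\le h_ks_k+Lh_k^{1+\gamma}.
\end{equation}
If $\gamma>0$, then $(s_k)$ is bounded. Since $\partial E_0$ is demiclosed, \eqref{eq:reg} then follows from \eqref{eq:ell}. It remains to show that $f$ is H\"older continuous for positive times.

\emph{Step 2.} We may use \eqref{eq:dyadic} with $\gamma=0$. By \eqref{eq:ell},
\[
\|z_k\|_{W^2_6}\le C(k+1),\qquad\|z_{k+1}-z_k\|_H\le C(k+1)2^{-k}.
\]
By interpolation $\sum_k\|z_{k+1}-z_k\|_{C^{1,1/4}}\le C$. So $c(t)$ is bounded in $C^{1,1/4}(\overline\Omega)$ for $t\ge\tau$, for every $\tau>0$. Since $c\in C^{1/2}([0,T];H)$, it follows that $c$ is H\"older continuous on $[\tau/2,T]$ with values in $C^1(\overline\Omega)$.

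\emph{Step 3.} Let $s,t\ge\tau/2$ and $\boldsymbol\eta\in H^1(\Omega)^3$. We solve a Neumann problem with the Lipschitz coefficient $1/\rho(t)$ and write $\boldsymbol\eta=\rho(t)\ph+\nabla\psi$, with $\ph\in L^2_\sigma$ and $\|\ph\|_{H^1}\le C\|\boldsymbol\eta\|_{H^1}$. Let $A$ be the Stokes operator and $\ph_\ell=e^{-\ell A}\ph$ for $0<\ell\le1$. Since $H^1\cap L^2_\sigma\subset D(A^{1/8})$ and $D(A^{3/2})\subset C^1(\overline\Omega)$,
\[
\|\ph-\ph_\ell\|_2\le C\ell^{1/8}\|\ph\|_{H^1},\qquad\|\nabla\ph_\ell\|_\infty\le C\ell^{-3/2}\|\ph\|_2 .
\]
Hence \eqref{eq:holder} gives
\[
\Big|\int_\Omega(\y(t)-\y(s))\cdot\boldsymbol\eta\,dx\Big|\le C\big(\ell^{1/8}+\ell^{-3/2}|t-s|^{1/2}+\|\rho(t)-\rho(s)\|_\infty\big)\|\boldsymbol\eta\|_{H^1}.
\]
Optimizing in $\ell$, we see that $\y$ is H\"older continuous with values in $(H^1)'$. The same is true for $\w\in\W$, since $L^{6/5}\subset(H^1)'$.

Finally, we approximate $\nabla c(t)\in C^{1/4}$ by a mollification on scale $\ell$. This gives
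\[
\|(\ve(t)-\ve(s))\cdot\nabla c(t)\|_H\le C\ell^{1/4}+C\ell^{-1}\|\ve(t)-\ve(s)\|_{(H^1)'}.
\]
Together with Step 2 this shows that $f$ is H\"older continuous in $H$ on $[\tau/2,T]$.
\end{proof}

\begin{lem}\label{lem:conc}
Let $(\y_n,\w_n)\in\mathcal S$ and $t_n\in[0,T]$, and assume that $\sup_n\int_0^T\delta N_n(\y_n)\,dt<\infty$. Then $(\y_n(t_n))$ has a subsequence which converges in $L^2$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:CH} and Lemma~\ref{lem:AL} we may assume that $t_n\to t_0$, that $\rho_n\to\rho$ in $C([0,T];L^2)$, and that $\y_n\to\y$ as in that lemma. We may also assume that $\y_n(s)\to\y(s)$ in $L^2$ for almost every $s$. It suffices to prove
\[
\limsup_nK_n(t_n)\le K(t_0).
\]
If $t_0=0$, this follows from \eqref{eq:mono} with $s=0$. If $t_0>0$, then \eqref{eq:mono} gives $\limsup_nK_n(t_n)\le K(s)+C_0(t_0-s)^{1/2}$ for almost every $s<t_0$. So we have to find such times $s\uparrow t_0$ with $K(s)\to K(t_0)$.

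By monotone convergence, $\int_0^T\delta\|\D\y\|_\infty\,dt<\infty$. Thus $g(s)=\|\D\y(s)\|_\infty+\|\D\y(s)\|_q^q$ is integrable near $t_0$, and $\y(s)\in Z$ for almost every $s$. Put $h=t_0-s$. The function $1/(h\log\frac1h)$ is not integrable at zero. Hence, outside any given null set, there is a sequence $s\uparrow t_0$ along which
\[
h\log\tfrac1h\;g(s)\to0 .
\]

We test the equation for $\y_n$ on $[s,t_0]$ with $\ph=\y(s)$. The viscous term contributes at most $Ch^{1/q}\|\D\ph\|_q$. For $p\ge6$, Lemma~\ref{lem:reg}, (Y1), and the $L^3$-bound in \eqref{eq:bounds} give
\[
\int_s^{t_0}\!\!\int_\Omega|\y_n||\J_n||\nabla\ph|\le Cp\|\ph\|_Z\int_s^{t_0}\|\y_n\|_2^{1-6/p}\|\y_n\|_3^{6/p}\le Cp\,h^{1-2/p}\|\ph\|_Z .
\]
We take $p=\log\frac1h$. All other terms are bounded in $L^\infty(t_0/2,T;Y)$, by (Y2) and Lemma~\ref{lem:reg}. Letting $n\to\infty$, we arrive at
\[
\Big|\int_\Omega(\rho\y)(t_0)\cdot\y(s)\,dx-2K(s)\Big|\le Ch\log\tfrac1h\;g(s)+C\big(h\,g(s)\big)^{1/q}.
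\]
Along the chosen sequence the right-hand side tends to zero. The integral on the left tends to $2K(t_0)$ by weak continuity.
\end{proof}

\begin{prop}\label{prop:K}
There are a sequence $(j_k)$ and a compact set $\K\subset C([0,T];L^2_\sigma)\times\W$ with the following properties.
\begin{enumerate}
\item[(a)] For this sequence and every admissible $W$, each solution as in Theorem~\ref{thm:approx} belongs to $\K$.
\item[(b)] For $\beta=(\y,\overline\w)\in\K$ let $(c,\mu)=\CH(\y+\overline\w)$. Then $\sup_t\|\y(t)\|_2^2\le C_0$, and \eqref{eq:reg} holds. On $\K\times(0,T]$, the map $(\beta,t)\mapsto c(t)$ is continuous into $C^1(\overline\Omega)$, and $(\beta,t)\mapsto\mu(t)$ is weakly continuous into $H^1$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $k$ there is $j_k$ such that the set
\[
\Big\{\y(t):\ t\in[0,T],\ (\y,\w)\in\mathcal S,\ \int_0^T\delta N_{j}(\y)\,dt\le2^kC_0\Big\}
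\]
with $j=j_k$ is covered by finitely many balls of radius $1/k$ in $L^2$. Otherwise we could pick one element from each of these sets, $j=1,2,\dots$, at mutual distances at least $1/k$. This would contradict Lemma~\ref{lem:conc}.

By \eqref{eq:bounds}, all solutions belonging to this sequence $(j_k)$ take their values $\y(t)$ in one compact subset of $L^2_\sigma$. They are equicontinuous in $L^2$. To see this, let $s_n-t_n\to0$. Along a subsequence $\y_n(s_n)\to\y'$ and $\y_n(t_n)\to\y''$ in $L^2$, while $\rho_n(s_n)$ and $\rho_n(t_n)$ have a common limit $\rho^*$. By \eqref{eq:holder}, $P(\rho^*(\y'-\y''))=0$, so $\y'=\y''$. Hence the closure $\K$ of the set of these solutions is compact.

By Theorem~\ref{thm:CH}, the map $(\beta,t)\mapsto c(t)\in L^2$ is continuous. Therefore \eqref{eq:reg} extends to $\K$, and the remaining continuity statements follow from this bound.
\end{proof}

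In particular, for all $\beta\in\K$ and \emph{all} $t>0$, the set
\[
G(\beta,t)=\{x\in\Omega:a<c(x,t)<b\}
\]
is open and has full measure in $\Omega$. On this set the flux is more regular. We refer to~\cite{BCD} for Besov spaces on $\R^3$.

\begin{lem}\label{lem:local}
Let $\overline B(x_*,4L)\subset\Omega$, $\beta\in\K$, $t\ge\tau$, and $0<\eta\le\tau/2$. Assume that $a+\eta\le c\le b-\eta$ on $B(x_*,4L)\times[t-\eta,t]$. Then
\[
\Big|\int_\Omega\J(t)\cdot\boldsymbol\psi\,dx\Big|\le C\|\boldsymbol\psi\|_{B^0_{6/5,1}}
\]
for all $\boldsymbol\psi\in L^2\cap B^0_{6/5,1}$ supported in $B(x_*,3L)$, with $C$ independent of $\beta$ and $t$.
\end{lem}

\begin{proof}
Let $\zeta$ be a smooth cut-off function supported in $B(x_*,4L)\times(t-\eta,t]$ and equal to one near $\overline B(x_*,3L)\times\{t\}$. On its support,
\[
(\partial_t+m\Delta^2)c=m\Div(\phi'(c)\nabla c)-(\y+\overline\w)\cdot\nabla c ,
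\]
and $\phi'(c)\nabla c$ is bounded. By \eqref{eq:reg} and $L^2\subset W^{-1}_6$, the function $(\partial_t+m\Delta^2)(\zeta c)$ is bounded in $W^{-1}_6(\R^3)$, uniformly in time. Duhamel's formula gives, for the dyadic blocks $\Delta_k$ with $k\ge0$,
\[
\|\Delta_k(\zeta c)(t)\|_{L^6}\le C\int_0^\infty e^{-2^{4k}s/C}\,2^k\,ds\le C2^{-3k}.
\]
Thus $\nabla\Delta(\zeta c)(t)$ is bounded in $B^0_{6,\infty}$, the dual of $B^0_{6/5,1}$. Since $\nabla\mu=\phi'(c)\nabla c-\nabla\Delta c$, the claim follows.
\end{proof}

\section{Convex Integration}\label{sec:convex}

Throughout this section $\beta=(\y,\overline\w)\in\K$ is a parameter. The functions $c,\rho,\J$ are those which belong to $\overline\ve=\y+\overline\w$. We shall prove the following result.

\begin{thm}\label{thm:W}
There is a continuous map $W\colon\K\to C([0,T];V_{6/5})$ such that $\w=W(\beta)$ solves
\begin{multline}\label{eq:w}
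\mathcal L(\w):=\partial_t(\rho\w)+\Div\big(\w\otimes\J+\rho(\w\otimes\w+\w\otimes\y+\y\otimes\w)\big)\\
-\tfrac12(\w\cdot\nabla\rho)\y=\F(t,\y)
\end{multline}
weakly, with $\w(0)=0$. Moreover,
\begin{equation}\label{eq:wbound}
\|\nabla\w(t)\|_{6/5}\le C_2\sqrt{\delta(t)},\qquad\|\w\|_{C^{1/4}([0,T];L^{6/5})}\le1,
\end{equation}
where $C_2$ depends only on the data.
\end{thm}

A \emph{segment} is a triple $\iota=(x_*,\xi,L)$ with $|\xi|=1$ and $B_\iota:=\overline B(x_*,4L)\subset\Omega$. We associate with it the path $X(s)=x_*+L\sin(s)\,\xi$. The next lemma provides a vortex which oscillates along this path.

\begin{lem}\label{lem:hill}
Let $\iota$ be a segment. For all large $\lambda$ there is $\U\in C(\R;V_2)\cap C^1(\R;L^2)$, supported in $B(x_*,3L)$, with the following properties. They hold uniformly for $s\in\R$ and for $\rho$ in bounded subsets of $C^{1,1/2}(\overline\Omega)$.
\begin{enumerate}
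\item[(a)] $\|\nabla\U\|_{6/5}\le C_H$ with an absolute constant $C_H$. With $C$ independent of $\lambda$,
\[
\|\U\|_{6/5}\le C\lambda^{-2/3},\qquad\|\partial_s\U\|_{6/5}\le C\lambda,\qquad\|\U\|_{B^1_{6/5,1}}\le C .
\]
\item[(b)] $|\rho(\partial_s\U+\U\cdot\nabla\U)|_*\le C$.
\item[(c)] For every $\ph\in\V$, as $\lambda\to\infty$,
\[
\int_\Omega\rho\,\U\otimes\U:\nabla\ph\,dx=2\cos^2(\lambda s)\,\big(\rho\,\xi\cdot\D\ph\,\xi\big)(X(\lambda s))+o(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi(x)=\frac54-\frac34|x|^2$ for $|x|\le1$ and $\psi(x)=\frac12|x|^{-3}$ for $|x|\ge1$. Let $\gamma(x)=\frac{15}4(1-|x|^2)_+$. Hill's vortex with velocity $V\in\R^3$ is
\[
\He_V=\curl(\psi\,V\times x)=\gamma V-\nabla(\psi\,V\cdot x).
\]
It is Lipschitz continuous and smooth on both sides of the unit sphere, up to the sphere. It decays like $|x|^{-3}$, and its gradient decays like $|x|^{-4}$. In particular $\He_V\in H^1(\R^3)\cap W^{3/2}_{6/5}(\R^3)$.

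Outside the unit ball $\curl\He_V=0$. Inside it,
\[
\curl\He_V=\tfrac{15}2V\times x,\qquad\He_V-V=\tfrac32\big((1-2|x|^2)V+(x\cdot V)x\big).
\]
Computing the vector product of these two fields, one finds
\begin{equation}\label{eq:hill}
(\He_V-V)\cdot\nabla\He_V=-\nabla\Pi_V,\qquad\Pi_V=V\cdot\He_V-\tfrac12|\He_V|^2-\tfrac{45}8(1-|x|^2)_+|V\times x|^2 .
\end{equation}
The field $\He_V$ is the Helmholtz projection of $\gamma V$, and $\gamma$ is radial with $\int\gamma^2=\frac{30\pi}7$. So Plancherel's theorem gives
\begin{equation}\label{eq:stress}
\int_{\R^3}\He_V\otimes\He_V\,dx=\frac{30\pi}7\Big(\frac7{15}V\otimes V+\frac{|V|^2}{15}I\Big)=2\pi\,V\otimes V+\frac{2\pi}7|V|^2I .
\end{equation}

Put $x_0(s)=X(\lambda s)$ and define $r$ by $\pi r^3\lambda^2L^2=1$. Choose $\zeta\in C_0^\infty(B(x_*,3L))$ with $\zeta=1$ on $B(x_*,2L)$. With $\hat x=(x-x_0)/r$ we set
\[
\boldsymbol\Psi=\psi(\hat x)\,\dot x_0\times(x-x_0),\qquad\h=\curl\boldsymbol\Psi=\He_{\dot x_0}(\hat x),\qquad\U=\curl(\zeta\boldsymbol\Psi).
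\]
For large $\lambda$ and $x\notin B(x_*,2L)$ we have $\boldsymbol\Psi=\frac12r^3\,\dot x_0\times(x-x_0)/|x-x_0|^3$. Hence, in $\Omega\setminus B(x_*,2L)$, the fields $\h$ and $\U$ are $O(\lambda^{-1})$ and their $s$-derivatives are $O(1)$, together with all spatial derivatives. In $B(x_*,2L)$ the two fields coincide.

By scaling, $\|\nabla\h\|_{L^{6/5}}\le C|\dot x_0|r^{3/2}$ is bounded by an absolute constant. Likewise $\|\h\|_{L^{6/5}}\le Cr$ and $\|\h\|_{W^{3/2}_{6/5}}\le Cr^{-1/2}$. Interpolation between these two bounds controls $\|\h\|_{B^1_{6/5,1}}$. Since $\partial_s\h=-\dot x_0\cdot\nabla\h+\He_{\ddot x_0}(\hat x)$, we obtain (a). Statement (c) follows from \eqref{eq:stress}, from $2\pi r^3|\dot x_0|^2=2\cos^2(\lambda s)$, and from $\Div\ph=0$.

It suffices to prove (b) with $\h$ in place of $\U$. By \eqref{eq:hill},
\[
\partial_s\h+\h\cdot\nabla\h=\gamma(\hat x)\ddot x_0-\nabla\big(\psi(\hat x)\,\ddot x_0\cdot(x-x_0)+\Pi_{\dot x_0}(\hat x)\big)=\gamma(\hat x)\ddot x_0-\nabla(\dot x_0\cdot\h+\Pi').
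\]
Here $\gamma(\hat x)\ddot x_0$ and the remainder $\Pi'$ are bounded in $L^1(\Omega)$, because $r^3\lambda^2\le C$. We test with $\rho\ph$, where $\ph\in Z$, and integrate by parts. Then it remains to estimate $\int_\Omega\dot x_0\cdot\h\,g\,dx$ for $g=\nabla\rho\cdot\ph$. We have $|\dot x_0\cdot\h|\le C|x-x_0|^{-3}$. Moreover, $\int_\Omega\h\,dx=\int_\Omega(\h-\U)\,dx=O(\lambda^{-1})$. Splitting $g=(g-g(x_0))+g(x_0)$, we see that the integral is at most $C\|g\|_{C^{1/4}}\le C\|\ph\|_{C^{1/4}}$.
\end{proof}

For $t>0$, the averaged force exerted by this vortex is the functional
\[
\langle f_\iota(\beta,t),\ph\rangle=-\frac1\pi\int_0^{2\pi}\cos^2s\,\big(\rho(t)\,\xi\cdot\D\ph\,\xi\big)(X(s))\,ds,\qquad\ph\in\V .
\]
An integration by parts turns the right-hand side into
\[
\frac1{\pi L}\int_0^{2\pi}\frac d{ds}\big(\rho(X(s),t)\cos s\big)\,\xi\cdot\ph(X(s))\,ds .
\]
Thus $f_\iota(\beta,t)$ is a measure. As an element of $Y$ it depends continuously on $(\beta,t)$.

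\begin{lem}\label{lem:hull}
Let $\beta\in\K$ and $t>0$. The closed convex hull of $0$ and of all $f_\iota(\beta,t)$ with $B_\iota\subset G(\beta,t)$ contains the ball of radius $\rho_-/3$ in $Y$.
\end{lem}

\begin{proof}
Let $f$ lie outside the hull. By (Y4) there is $\ph\in Z$ with $\langle f,\ph\rangle>1\ge\langle f_\iota,\ph\rangle$ for all these $\iota$. We integrate in $x_*$ against a nonnegative test function supported in $G(\beta,t)$ and let $L\to0$. Since $G(\beta,t)$ has full measure, this gives $-\rho\,\xi\cdot\D\ph\,\xi\le1$ almost everywhere in $\Omega$, for all unit vectors $\xi$. So the eigenvalues of $\D\ph$ are at least $-1/\rho_-$, and their sum is zero. Hence $\|\ph\|_Z\le\sqrt6/\rho_-$ and $\|f\|_Y>\rho_-/3$.
\end{proof}

For $\tau>0$ let $\mathcal U_\tau$ be the space of all $\ue\in C(\K\times[0,T];V_2)$ which vanish for $t\le\tau$ and satisfy $\partial_t\ue\in C(\K\times[0,T];L^2)$. Since $\partial_t\rho+\Div\J=-\overline\ve\cdot\nabla\rho$, we have for such $\ue$
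\begin{equation}\label{eq:M}
\begin{aligned}
\mathcal M(\ue):={}&\partial_t(\rho\ue)+\Div\big(\ue\otimes(\rho\ue+\J)\big)\\
={}&\rho(\partial_t\ue+\ue\cdot\nabla\ue)+\J\cdot\nabla\ue+\big((\ue-\overline\ve)\cdot\nabla\rho\big)\ue .
\end{aligned}
\end{equation}
By Proposition~\ref{prop:K}, the last expression is bounded and weakly continuous in $L^1$ as a function of $(\beta,t)$. By (Y3), $\mathcal M(\ue)\in C(\K\times[0,T];Y)$. The same is then true for $\mathcal L(\ue)$.

\begin{prop}\label{prop:step}
Let $f\in C(\K\times[0,T];Y)$ vanish for $t\le\tau$, and let $\eps>0$. Then there is $\ue\in\mathcal U_\tau$ such that for all $\beta$ and $t$
\[
\|\nabla\ue\|_{6/5}\le C_*\sup\|f\|_Y^{1/2},\qquad\|\ue\|_{C^{1/4}([0,T];L^{6/5})}\le\eps,\qquad\|\mathcal M(\ue)-f\|_Y\le\eps .
\]
The constant $C_*$ depends only on $\rho_-$.
\end{prop}

\begin{proof}
We may assume that $\Lambda:=3\sup\|f\|_Y/\rho_->0$.

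\emph{Step 1: Choice of segments.} We apply Lemma~\ref{lem:hull} at each point of $\K\times[0,T]$ where $\|f\|_Y\ge\eps/8$. At the other points we approximate $f$ by zero. The approximations, and the inclusions $B_\iota\subset G(\beta,t)$, remain valid in a neighbourhood of each point.

A finite partition of unity now gives segments $\iota_1,\dots,\iota_n$ and continuous functions $\theta_i(\beta,t)\ge0$ with the following properties. They vanish for $t\le\tau$, their sum is at most one, $B_{\iota_i}\subset G(\beta,t)$ on $\supp\theta_i$, and
\[
\Big\|f-\Lambda\sum_i\theta_if_i\Big\|_Y\le\frac\eps4,\qquad f_i:=f_{\iota_i}.
\]
By compactness there is $\eta\in(0,\tau/2]$ such that $a+\eta\le c\le b-\eta$ on $B_{\iota_i}$ at all times within distance $2\eta$ of $t$, whenever $(\beta,t)\in\supp\theta_i$.

\emph{Step 2: One vortex at a time.} Let $\Theta\in C^\infty(\R;[0,1])$ vanish on $(-\infty,0]$ and equal one on $[1,\infty)$. Let $0<\sigma\le\eta$. For $t\in[k\sigma,(k+1)\sigma]$ we put
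\[
t_i=k\sigma+\sigma\sum_{l\le i}\theta_l(\beta,k\sigma),\qquad\chi_i(\beta,t)=\sqrt\Lambda\,\Theta\Big(\frac{t-t_{i-1}}{\sigma^2}\Big)\Theta\Big(\frac{t_i-t}{\sigma^2}\Big).
\]
The functions $\chi_i$ and $\partial_t\chi_i$ are continuous, and at most one $\chi_i$ is nonzero at any point. The integral of $\chi_i^2$ over $[k\sigma,(k+1)\sigma]$ is $\Lambda\sigma\theta_i(\beta,k\sigma)+O(\sigma^2)$.

Let $\U_i$ be the field of Lemma~\ref{lem:hill} for $\iota_i$, and let $s_i(\beta,t)=\int_0^t\chi_i\,dt'$. We define
\[
\ue^0=\sum_i\chi_i\,\U_i(\cdot,s_i)\in\mathcal U_\tau,\qquad g=\mathcal M(\ue^0)-\Lambda\sum_i\theta_if_i .
\]
Then $\|\nabla\ue^0\|_{6/5}\le C_H\sqrt\Lambda$. By interpolation in Lemma~\ref{lem:hill}(a), $\|\ue^0\|_{C^{1/4}([0,T];L^{6/5})}\le C_\sigma\lambda^{-1/4}$. Moreover,
\[
\partial_t\ue^0+\ue^0\cdot\nabla\ue^0=\sum_i\big(\partial_t\chi_i\,\U_i+\chi_i^2(\partial_s\U_i+\U_i\cdot\nabla\U_i)\big).
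\]

We insert this into the second line of \eqref{eq:M}. The first term there is controlled by Lemma~\ref{lem:hill}(a),(b), and the last term is bounded in $L^1$. Functions in $C^{1/4}$ are pointwise multipliers on $B^0_{6/5,1}$. Hence Lemma~\ref{lem:local} gives
\[
|\J\cdot\nabla\ue^0|_*\le C\|\ue^0\|_{B^1_{6/5,1}}\le C .
\]
So for $\lambda\ge\lambda(\sigma)$ all values of $g$ lie in a set $\mathcal C=\{g\in Y:|g|_*\le C\}$ which does not depend on $\sigma$ or $\lambda$. This set is compact and convex.

\emph{Step 3: Time averages.} For a function of time, extended by zero to $t<0$, write $g_\ell(t)=\ell^{-1}\int_{t-\ell}^tg\,dt'$. We claim that for fixed $\ell>0$
\begin{equation}\label{eq:avg}
\lim_{\sigma\to0}\ \limsup_{\lambda\to\infty}\ \sup_{\beta,t}\|g_\ell\|_Y=0 .
\end{equation}
By (Y3) it suffices to test with a fixed $\ph\in\V$. We now use the first line of \eqref{eq:M}. As $\lambda\to\infty$, the terms with $\rho\ue^0$ and $\ue^0\otimes\J$ tend to zero uniformly. For the second one this follows from Lemma~\ref{lem:local} and $\|\ue^0\|_{B^0_{6/5,1}}\to0$.

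By Lemma~\ref{lem:hill}(c), the quadratic term equals $\sum_i\chi_i^2\,\Xi_i(\beta,t,\lambda s_i)+o(1)$. Here $\Xi_i$ is uniformly continuous and $2\pi$-periodic in its last variable, with mean value $\langle f_i,\ph\rangle$. We approximate $\Xi_i$ uniformly by its averages over short time intervals, and we integrate by parts using $\partial_ts_i=\chi_i$. This shows that, uniformly in $(\beta,t)$,
\[
\langle g_\ell,\ph\rangle\to\frac1\ell\int_{t-\ell}^t\sum_i(\chi_i^2-\Lambda\theta_i)\langle f_i,\ph\rangle\,dt'\qquad\text{as }\lambda\to\infty .
\]
The right-hand side tends to zero uniformly as $\sigma\to0$, by the choice of $\chi_i$. This proves \eqref{eq:avg}.

\emph{Step 4: The corrector.} The densities $\rho(t)$, for $\beta\in\K$ and $t\ge\tau$, form a compact set $\mathcal R\subset C(\overline\Omega)$. By (Y2) and a partition of unity, there is a continuous map $\Gamma$ from $\mathcal R\times\mathcal C$ into a finite-dimensional subspace of $\V$ with
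\[
\|\rho\,\Gamma(\rho,g)+g\|_Y\le\eps/8,\qquad\Gamma(\rho,0)=0 .
\]
Put $\boldsymbol\gamma=\Gamma(\rho,g)$ for $t\ge\tau$ and $\boldsymbol\gamma=0$ for $t\le\tau$. Define
\[
\z(t)=\int_{t-\ell}^t\Big(1-\frac{t-t'}\ell\Big)\boldsymbol\gamma(t')\,dt',\qquad\text{so that}\quad\partial_t\z=\boldsymbol\gamma-\boldsymbol\gamma_\ell .
\]
Then $\z\in\mathcal U_\tau$, $\|\z\|_{C^1(\overline\Omega)}\le C\ell$, and $\|\partial_t\z\|_{C^1(\overline\Omega)}\le C$, with $C$ independent of $\ell,\sigma,\lambda$. Since $\rho$ is uniformly continuous in time,
\[
\|\rho\,\partial_t\z+g\|_Y\le\frac\eps8+\|\rho\boldsymbol\gamma_\ell\|_Y\le\frac\eps4+\|g_\ell\|_Y+o(1)\qquad\text{as }\ell\to0 .
\]
Finally, let $\ue=\ue^0+\z$. By \eqref{eq:M} and (Y2),
\[
\|\mathcal M(\ue)-\mathcal M(\ue^0)-\rho\,\partial_t\z\|_Y\le C\ell .
\]
We choose first $\ell$ small, then $\sigma$ small, and then $\lambda$ large. By \eqref{eq:avg} all claims follow.
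\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
The function $f(\beta,t)=\F(t,\y(t))$ is continuous with values in $Y$. It satisfies $\|f\|_Y\le C_1\delta(t)$, with $C_1$ depending only on the data. Define $\tau_n$ by $\delta(\tau_n)=4^{-n}\delta(T)$ for $n\ge0$. Choose continuous functions $\eta_n\colon[0,T]\to[0,1]$ which vanish on $[0,\tau_{n+1}]$ and equal one on $[\tau_n,T]$.

We construct $\w_n\in\mathcal U_{\tau_{n+1}}$ with
\begin{equation}\label{eq:ind}
\|\mathcal L(\w_n)-\eta_nf\|_Y\le C_1\delta(\tau_n)\qquad\text{on }\K\times[0,T],
\end{equation}
starting from $\w_0=0$. Given $\w_n$, the function $f_n=\eta_{n+1}f-\mathcal L(\w_n)$ vanishes for $t\le\tau_{n+2}$, and $\|f_n\|_Y\le2C_1\delta(\tau_n)$. Let $\ue_n\in\mathcal U_{\tau_{n+2}}$ be given by Proposition~\ref{prop:step} for $f_n$ and some $\eps\le2^{-n-1}$. Put $\w_{n+1}=\w_n+\ue_n$ and $\tilde\y=\y+\w_n$. Then
\[
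\mathcal L(\w_{n+1})-\eta_{n+1}f=\mathcal M(\ue_n)-f_n+\Div\big(\rho(\ue_n\otimes\tilde\y+\tilde\y\otimes\ue_n)\big)-\tfrac12(\ue_n\cdot\nabla\rho)\y .
\]
The values of $\y$ and $\tilde\y$ lie in a compact subset of $L^2$. As $\eps\to0$, the field $\ue_n$ stays bounded in $L^2$ and tends to zero in $L^{6/5}$. Hence $|\ue_n|(|\y|+|\tilde\y|)\to0$ in $L^1(\Omega)$, uniformly in $(\beta,t)$. By (Y2) and \eqref{eq:reg}, estimate \eqref{eq:ind} holds for $n+1$ if $\eps$ is small enough.

We have $\|\nabla\ue_n\|_{6/5}\le C_*\sqrt{2C_1\delta(T)}\,2^{-n}$. So $\w=\sum_n\ue_n$ converges in $C(\K\times[0,T];V_{6/5})$, and therefore uniformly in $L^2$. If $t\in(\tau_{k+1},\tau_k]$, only the terms with $n\ge k-1$ can be nonzero. This gives the first bound in \eqref{eq:wbound}. The second one follows from $\sum_n2^{-n-1}=1$. Finally, $\mathcal L(\w_n)\to f$ uniformly in $Y$. Since $\J\in L^2(Q_T)$ and $\nabla\rho\in L^2(0,T;L^\infty)$, we can pass to the limit in the weak formulation of \eqref{eq:w}.
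\end{proof}

\section{Weak Solution}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i) the assertion is Theorem~\ref{thm:approx} with $\delta=0$ and $W=0$.

In case (ii) we make the following choices, in this order. First let
\[
\sqrt{\delta(t)}=\eps_0\int_0^t\omega(s)\,ds ,
\]
where $\eps_0>0$ is so small that $\delta\le1$ and $C_2\sqrt\delta\le1$. This is possible because $C_2$ does not depend on $\delta$. Next let $(j_k)$ and $\K$ be as in Proposition~\ref{prop:K}. Then let $W\colon\K\to C([0,T];V_{6/5})$ be as in Theorem~\ref{thm:W}.

The closed convex hull $\W_0$ of $W(\K)$ is compact. Its elements satisfy \eqref{eq:wbound}, so $\W_0\subset\W$. Since $\K$ is compact, its topology agrees with the one induced by $L^2(0,T;L^2_\sigma)\times\W$. By Dugundji's theorem~\cite{Dugundji}, $W$ has a continuous extension to this set with values in $\W_0$. The extension is admissible.

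Let $(\y,\w)$ be the corresponding solution from Theorem~\ref{thm:approx}. By Proposition~\ref{prop:K}(a) we have $(\y,\w)\in\K$. Hence $\w=W(\y,\w)$ solves \eqref{eq:w}, and it does so with the same $c,\rho,\J$ as in \eqref{eq:y}. When we add \eqref{eq:y} and \eqref{eq:w}, the damping and the terms $\frac12(\w\cdot\nabla\rho)\y$ cancel. Thus $\ve=\y+\w$ satisfies \eqref{eq:weak}. Both summands belong to $C([0,T];L^2_\sigma)\cap L^q(0,T;V_q)$, and $\ve(0)=\ve_0$. So $(\ve,c,\mu)$ is a weak solution.

By \eqref{eq:wbound} and Sobolev's inequality,
\[
\Big|\int_\Omega\frac{\rho|\ve|^2}2(t)\,dx-K(t)\Big|\le C\sqrt{\delta(t)} .
\]
Therefore \eqref{eq:en} yields
\[
E(t)+\mathcal D(t)\le E(0)+C\sqrt{\delta(t)}\le E(0)+C\eps_0T\omega(t),
\]
where $C$ depends only on the data. Choosing $\eps_0\le1/(CT)$ from the start, we obtain \eqref{eq:excess}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
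Let $\omega_0(t)$ be the infimum of $\mathcal D(t)$ over all weak solutions which satisfy \eqref{eq:excess} with $\omega=1$. This function is nonnegative and nondecreasing. If it is positive on $(0,T]$, we apply Theorem~\ref{thm:main} with $\omega=\min\{1,(1-\vartheta)\omega_0\}$. The resulting solution satisfies $\omega(t)\le(1-\vartheta)\mathcal D(t)$, which gives the claim.

Otherwise there are $t_0>0$ and such solutions with $\mathcal D_j(t_0)\to0$. By the assumptions on $\Se$ and Korn's inequality, $\ve_j\to0$ in $L^q(Q_{t_0})$. Also $\nabla\mu_j\to0$ in $L^2(Q_{t_0})$. The functions $t\mapsto\int_\Omega\rho_j\ve_j\cdot\ph\,dx$ are equicontinuous for each $\ph\in\V$. Hence $P(\rho(c_0)\ve_0)=0$, that is, $\ve_0=0$. By Theorem~\ref{thm:CH}, the solution $\CH(0)$ has $\nabla\mu=0$ on $(0,t_0)$. So $c=c_0$ there, and $\phi(c_0)-\Delta c_0$ is constant. The positivity assumption and continuity imply $\Se(c,0)=0$. Thus the state of rest $(0,c_0)$ is a weak solution, and it satisfies the claim with equality.
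\end{proof}

\end{document}
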